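\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[The distribution of coefficient multipliers]{The distribution of coefficient multipliers of polynomials on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decreasing rearrangements of the coefficient multipliers which map analytic polynomials of degree $m$ in $n$ variables, with the supremum norm, into $\ell_p$. We show that a conjecture of Defant, Masty{\l}o and P\'erez Hern\'andez on these multipliers is false for every exponent strictly between its two known endpoints. For $m\le n$ we find the inequality that replaces it. Both the power of $n$ and the power of $\log m$ in this inequality are optimal, and the constants depend only on $p$. We also characterise the multipliers by a density condition and, for fixed degree, identify the best estimate in every symmetric sequence space.
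\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the possible size of a coefficient multiplier of polynomials in many variables. For $m,n\ge1$, let
$$\Lambda(m,n)=\{\alpha\in\N_0^n:\ |\alpha|=\alpha_1+\dots+\alpha_n\le m\},$$
and let $\PP(m,n)$ be the space of polynomials $P(z)=\sum_{\alpha\in\Lambda(m,n)}\widehat P(\alpha)z^\alpha$ with the supremum norm on $\T^n$. For $1\le p<2$ and $\xi\in\C^{\Lambda(m,n)}$, set
$$\|\xi\|_{M_p}=\sup\Big\{\Big(\sum_{\alpha}|\xi_\alpha\widehat P(\alpha)|^p\Big)^{\frac1p}:\ P\in\PP(m,n),\ \|P\|_\infty\le1\Big\}.$$
Throughout the paper, the exponent $r\in[2,\infty)$ and the number $D$ are defined by
$$\frac1r=\frac1p-\frac12,\qquad D=n\log(1+m).$$
The following estimates are known.
\begin{enumerate}[\rm (i)]
\item {[Kislyakov's multiplier theorem]} In the form given in \cite{DMP}, the result of \cite[Theorem 6]{Kis} reads
$$\|\xi\|_2\le CD^{\frac12}\|\xi\|_{M_1}.\eqno{\rm (K)}$$
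\item {[The Bohnenblust--Hille inequality]} If $p\ge\frac{2m}{m+1}$, then, by \cite{BH,DFOOS},
$$\|\xi\|_\infty\le\|\xi\|_{M_p}\le C^m\|\xi\|_\infty.\eqno{\rm (BH)}$$
\item {[The inequality of Defant, Masty{\l}o and P\'erez Hern\'andez]} For every $1\le p<2$, by \cite[Corollary 4.5]{DMP},
$$\|\xi\|_r\le CD^{\frac12}\|\xi\|_{M_p}.\eqno{\rm (DMP)}$$
\end{enumerate}
Here $C$ is an absolute constant. Guided by interpolation between (K) and (BH), Defant, Masty{\l}o and P\'erez Hern\'andez conjectured the following \cite[Conjecture 4.6]{DMP}. If $m\ge2$ and $1\le p\le\frac{2m}{m+1}$, then
$$\|\xi\|_s\le C^{\frac ms}\big(n\log(1+20m)\big)^{\frac1s}\|\xi\|_{M_p},\qquad \frac1s=\frac m{m-1}\Big(\frac1p-\frac{m+1}{2m}\Big).\eqno{\rm (C)}$$
At the two endpoints, (C) follows from (K) and (BH).

We settle this conjecture and determine the true order of the constant. In the statements, $x^*$ is the decreasing rearrangement of the moduli of a finite family $x$, continued by zeros.

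\begin{thm}\label{sharp thm}{\rm [Sharp multiplier inequality]} Let $1\le m\le n$, $1\le p\le\frac{2m}{m+1}$ and $r\le s\le\infty$. The best constant $K_{p,s}(m,n)$ in the inequality
$$\|\xi\|_s\le K_{p,s}(m,n)\|\xi\|_{M_p},\qquad \xi\in\C^{\Lambda(m,n)},$$
satisfies
$$K_{p,s}(m,n)\approx_p\big(n\log(1+m)\big)^{\frac r{2s}}.$$
\end{thm}

\begin{cor}\label{conjecture cor} For every $m\ge2$ and every $1<p<\frac{2m}{m+1}$, inequality {\rm (C)} is false. It remains false if $C$ is allowed to depend on $m$ and $p$.
\end{cor}

The next result explains why. Up to constants, (DMP) and the trivial bound $\|\xi\|_\infty\le\|\xi\|_{M_p}$ are the only restrictions on the distribution of a multiplier whose support has polynomial size.

\begin{thm}\label{distribution thm}{\rm [Distribution of multipliers]} For every integer $k\ge1$ there is $c_k>0$ with the following property. If $k\le m\le n$, $1\le p<2$ and $x\in\C^N$ with $N\le c_kD^k$, then
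$$\min\big\{\|\xi\|_{M_p}:\ \xi\in\C^{\Lambda(m,n)},\ \xi^*=x^*\big\}\approx_{k,p}\max\big\{\|x\|_\infty,\ D^{-\frac12}\|x\|_r\big\}.$$
\end{thm}

The norm of an individual multiplier also depends on where its values are placed. For $A\subset\{1,\dots,n\}$, let $\Lambda_A$ be the set of all $\alpha\in\Lambda(m,n)$ supported in $A$, and put
$$B_r(\xi)=\max_{A\ne\emptyset}|A|^{-\frac12}\Big(\sum_{\alpha\in\Lambda_A}|\xi_\alpha|^r\Big)^{\frac1r}.$$

\begin{thm}\label{criterion thm}{\rm [Density criterion]} For all $m,n\ge1$, $1\le p<2$ and $\xi\in\C^{\Lambda(m,n)}$, we have
$$\frac{B_r(\xi)}{C\sqrt{\log(1+m)}}\le\|\xi\|_{M_p}\le\big(1+em2^{\frac{m-1}2}\big)B_r(\xi).$$
\end{thm}

The closest earlier work, apart from \cite{DMP}, is Blei's theory of combinatorial dimension \cite{Blei,BleiBook}. For multilinear forms of fixed degree and for $\xi$ taking only the values $0$ and $1$, Theorem \ref{criterion thm} is Blei's relation between the dimension of a set and its Sidon exponent. Blei and K\"orner \cite{BK} constructed random sets of every dimension, and the failure of (C) for fixed $m$ can be deduced from these results. The bilinear case of Theorem \ref{criterion thm} with $p=1$ goes back to Varopoulos \cite{Var}. What we add is the criterion for arbitrary $\xi$ and $p$, the realisation of a prescribed distribution, and the sharp dependence on the degree.

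Our proof has three steps. First, a layer decomposition of the variables bounds a multiplier by its density. Second, a random permutation, in the manner of \cite{BK}, spreads a given sequence over a product set with the least possible density. Third, we find about $n\log m$ monomials which can be treated as independent variables when they are tested against \emph{all} polynomials of degree $m$. This step produces the logarithm and makes the constants independent of $m$. It adapts the coin weighing argument of Erd\H os and R\'enyi \cite{ER}. Large quasi-independent sets of a similar kind appear in \cite{Kah}. We do not determine the order of $K_{p,s}(m,n)$ when $m$ is much larger than $n$.

Section \ref{prelim section} fixes the notation and states the known results that we use. Section \ref{density section} contains the estimate by density and the random placement. The independent monomials are constructed in Section \ref{rigid section}, and the results above are proved in Section \ref{main section}. Section \ref{optimal section} shows that, for $p=1$, the constant in Theorem \ref{criterion thm} must grow exponentially. Section \ref{application section} treats general symmetric sequence spaces.

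\section{Preliminaries}\label{prelim section}

The letters $c$ and $C$ denote positive absolute constants. We write $X\lesssim_pY$ if $X\le C_pY$ for a constant depending only on $p$, and $X\approx_pY$ if also $Y\lesssim_pX$. Other subscripts have the same meaning. We put $[L]=\{1,\dots,L\}$. Every torus carries its Haar probability measure.

\subsection{Multipliers}
Testing on monomials gives
\begin{equation}\label{trivial eq}
\|\xi\|_\infty\le\|\xi\|_{M_p}.
\end{equation}
We use (DMP) for all $m,n\ge1$ and $1\le p<2$. In \cite{DMP} it is stated with the factor $2\sqrt2e^2\sqrt{n\log(1+20m)}$, which is at most $CD^{1/2}$. Note also that
\begin{equation}\label{range eq}
p\le\frac{2m}{m+1}\quad\Longleftrightarrow\quad r\le2m.
\end{equation}

\subsection{Comparison of moments}
The following inequality is due to Bayart \cite{Bay} and rests on a theorem of Weissler \cite{Wei}.

\begin{fact}\label{bayart fact} If $Q$ is an analytic polynomial of degree at most $d$ on $\T^n$, then $\|Q\|_2\le2^{d/2}\|Q\|_1$.
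\end{fact}

It is usually stated for homogeneous $Q$. The general case follows by applying it to $z_0^dQ(z/z_0)$ on $\T^{n+1}$.

\subsection{Sampling without replacement}
Hoeffding \cite[Theorem 4]{Hoe} proved the following. If $S$ and $S'$ are the sums of samples of the same size from a finite list of real numbers, drawn without and with replacement respectively, then $\mathbb E\varphi(S)\le\mathbb E\varphi(S')$ for every convex function $\varphi$ on $\mathbb R$.

\begin{lem}\label{chernoff lem} Let $S$ be the sum of a sample drawn without replacement from a list of numbers in $[0,1]$. If $\mathbb ES\le\mu$ and $0<\mu\le t$, then
$$\mathbb P(S\ge t)\le\Big(\frac{e\mu}t\Big)^t.$$
\end{lem}
\begin{proof} For $\lambda\ge0$ and $y\in[0,1]$ we have $e^{\lambda y}\le1+(e^\lambda-1)y$. Hence
$$\mathbb Ee^{\lambda S}\le\mathbb Ee^{\lambda S'}\le\exp\big((e^\lambda-1)\mu\big).$$
Apply Markov's inequality with $e^\lambda=t/\mu$.
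\end{proof}

\section{Multipliers and conditions on density}\label{density section}

\subsection{An upper estimate}
For $P\in\PP(m,n)$, set
$$w_j=\Big(\sum_{\alpha:\ \alpha_j\ge1}|\widehat P(\alpha)|^2\Big)^{\frac12},\qquad W(P)=\sum_{j=1}^nw_j.$$
The next lemma is a form of the mixed norm inequality used in \cite{DFOOS}.

\begin{lem}\label{mixed lem} For every $P\in\PP(m,n)$, we have $W(P)\le em2^{\frac{m-1}2}\|P\|_\infty$.
\end{lem}
\begin{proof} For $z\in\T^n$, the polynomial $\lambda\mapsto\lambda^mP(z/\lambda)$ is bounded by $\|P\|_\infty$ on the unit circle. By the maximum principle, $|P|\le R^m\|P\|_\infty$ on the closed polydisc of radius $R\ge1$. Thus, for $z,\zeta\in\T^n$ and $|\lambda|\le\frac1m$,
$$|P(z+\lambda\zeta)|\le\Big(1+\frac1m\Big)^m\|P\|_\infty\le e\|P\|_\infty.$$
Cauchy's estimate at $\lambda=0$ gives $|\sum_j\zeta_j\partial_jP(z)|\le em\|P\|_\infty$. Taking the supremum over $\zeta$ and integrating in $z$, we obtain
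$$\sum_{j=1}^n\|\partial_jP\|_1\le em\|P\|_\infty.$$
Finally, $w_j\le\|\partial_jP\|_2\le2^{\frac{m-1}2}\|\partial_jP\|_1$ by Fact \ref{bayart fact}.
\end{proof}

\begin{prop}\label{layer prop} For every $P\in\PP(m,n)$ and every $\xi\in\C^{\Lambda(m,n)}$, we have
$$\Big(\sum_{\alpha\ne0}|\xi_\alpha\widehat P(\alpha)|^p\Big)^{\frac1p}\le B_r(\xi)W(P).$$
\end{prop}
\begin{proof} All sums over $\alpha$ below are restricted to $\alpha\neq0$ with $\widehat P(\alpha)\ne0$. For such $\alpha$, the number
$$w(\alpha)=\min\{w_j:\ \alpha_j\ge1\}$$
is positive. Since $\frac1p=\frac12+\frac1r$, H\"older's inequality gives
\begin{equation}\label{holder eq}
\Big(\sum_\alpha|\xi_\alpha\widehat P(\alpha)|^p\Big)^{\frac1p}\le\Big(\sum_\alpha\frac{|\widehat P(\alpha)|^2}{w(\alpha)}\Big)^{\frac12}\Big(\sum_\alpha|\xi_\alpha|^rw(\alpha)^{\frac r2}\Big)^{\frac1r}.
\end{equation}
The first sum on the right satisfies
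\begin{equation}\label{first eq}
\sum_\alpha\frac{|\widehat P(\alpha)|^2}{w(\alpha)}\le\sum_{j:\ w_j>0}\frac1{w_j}\sum_{\alpha:\ \alpha_j\ge1}|\widehat P(\alpha)|^2=W(P).
\end{equation}

For the second sum, let $A_t=\{j:w_j>t\}$ and $G(t)=\int_0^t|A_u|\,du$. Then $t|A_t|\le G(t)$ and $G(\infty)=W(P)$. If $w(\alpha)>t$, then $A_t\ne\emptyset$ and $\alpha\in\Lambda_{A_t}$. Using $r\ge2$, we get
\begin{align*}
\sum_\alpha|\xi_\alpha|^rw(\alpha)^{\frac r2}
&=\frac r2\int_0^\infty t^{\frac r2-1}\sum_{\alpha:\ w(\alpha)>t}|\xi_\alpha|^r\,dt\\
&\le B_r(\xi)^r\,\frac r2\int_0^\infty\big(t|A_t|\big)^{\frac r2-1}|A_t|\,dt\\
&\le B_r(\xi)^r\,\frac r2\int_0^\infty G(t)^{\frac r2-1}G'(t)\,dt=B_r(\xi)^rW(P)^{\frac r2}.
\end{align*}
Substituting this and \eqref{first eq} into \eqref{holder eq} proves the assertion.
\end{proof}

\subsection{Placements of small density}
We now show that a bounded sequence can be arranged on a product set so that the density condition for the whole set implies the same condition for all subproducts.

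\begin{lem}\label{placement lem} Let $k\ge1$ be an integer and let $d\ge1$. There is $T=T(k,d)$ with the following property. Let $L\ge1$ and let $y:[L]^k\to[0,1]$ satisfy $\sum_iy(i)\le L^d$. Then there is a permutation $\pi$ of $[L]^k$ such that
\begin{equation}\label{placement eq}
\sum_{i\in A_1\times\dots\times A_k}y(\pi(i))\le Ta^d
\end{equation}
for every integer $a\ge1$ and all sets $A_1,\dots,A_k\subset[L]$ with at most $a$ elements each.
\end{lem}
\begin{proof} If $d\ge k$, take $T=1$ and any $\pi$. Let $d<k$ and put
$$T=\max\Big\{e^2,\ k+1,\ \frac k{k-d}\Big\}.$$
It suffices to consider $1\le a\le L$ and sets with exactly $a$ elements. Choose $\pi$ uniformly at random. For fixed $A_1,\dots,A_k$, the left hand side of \eqref{placement eq} is the sum of a sample of size $a^k$ drawn without replacement. Its mean is at most
$$\mu=a^kL^{d-k}=a^d\Big(\frac aL\Big)^{k-d}\le a^d.$$
By Lemma \ref{chernoff lem} and since $a^d\ge a$, the probability that \eqref{placement eq} fails for these sets is at most
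$$\Big(\frac eT\Big(\frac aL\Big)^{k-d}\Big)^{Ta^d}\le\Big(\frac1e\Big(\frac aL\Big)^{k-d}\Big)^{Ta}\le e^{-Ta}\Big(\frac aL\Big)^{ka}.$$
There are $\binom La^k\le(eL/a)^{ka}$ choices of the sets. The total probability of failure is therefore at most
$$\sum_{a\ge1}e^{(k-T)a}\le\sum_{a\ge1}e^{-a}<1.\qedhere$$
\end{proof}

\section{Rigid sets of monomials}\label{rigid section}

Quasi-independence of a set $E$ allows us to estimate polynomials with spectrum in $E$. We need to estimate the coefficients on $E$ of an arbitrary polynomial, and this calls for a stronger property. For $\varepsilon\in\{-1,0,1\}^E$, we denote by $|\varepsilon|$ the number of its nonzero entries.

\begin{defn} Let $b\ge1$. A set $E\subset\{\alpha\in\N_0^n:|\alpha|=b\}$ is \emph{rigid of order $b$} if, for $\varepsilon\in\{-1,0,1\}^E$, the conditions
$$\sum_{\alpha\in E}\varepsilon_\alpha\in\{0,1\}\qquad\text{and}\qquad\sum_{\alpha\in E}\varepsilon_\alpha\alpha\in\N_0^n$$
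imply that $|\varepsilon|\le1$.
\end{defn}

\subsection{Existence of large rigid sets}

\begin{lem}\label{block lem} There is an absolute constant $b_0$ such that, for every integer $b\ge b_0$, the set $\N_0^{2b}$ contains a rigid set of order $b$ with $\ell=\lfloor\frac1{10}b\log b\rfloor$ elements.
\end{lem}
\begin{proof} Choose $v_1,\dots,v_\ell\in\{0,1\}^b$ independently and uniformly. Put $\mathbf 1=(1,\dots,1)$ and
$$\alpha^i=(v_i,\mathbf 1-v_i)\in\N_0^{2b},$$
so that $|\alpha^i|=b$. Fix $\varepsilon\in\{-1,0,1\}^\ell$ with $t=|\varepsilon|\ge2$ and $u=\sum_i\varepsilon_i\in\{0,1\}$. The vector $\sum_i\varepsilon_i\alpha^i$ has nonnegative entries exactly when all $b$ entries of $\sum_i\varepsilon_iv_i$ lie in $[0,u]$. These entries are independent, and each of them is an integer translate of a binomial variable with parameters $t$ and $\frac12$. The largest atom of this variable is
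$$\beta_t=2^{-t}\binom t{\lfloor t/2\rfloor}\le t^{-\frac12}.$$
The sequence $\beta_t$ is nonincreasing, with $\beta_2=\frac12$ and $\beta_3=\frac38$. If $u=1$, then $t$ is odd and so $t\ge3$. In both cases, a given entry lies in $[0,u]$ with probability at most
$$(u+1)\beta_t\le\min\Big\{\frac34,\ \frac2{\sqrt t}\Big\}.$$

There are at most $(2\ell+1)^{\sqrt b}$ vectors $\varepsilon$ with $|\varepsilon|\le\sqrt b$, and $3^\ell$ vectors in all. Hence the probability that $\sum_i\varepsilon_i\alpha^i\in\N_0^{2b}$ for some $\varepsilon$ as above is at most
$$(2\ell+1)^{\sqrt b}\Big(\frac34\Big)^b+3^\ell\big(2b^{-\frac14}\big)^b.$$
Both terms tend to zero as $b\to\infty$, the second because $\frac{\log3}{10}<\frac14$. For large $b$, we may thus choose $v_1,\dots,v_\ell$ so that no such $\varepsilon$ exists. The case $t=2$ shows that the $\alpha^i$ are distinct, and they form a rigid set.
\end{proof}

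\begin{prop}\label{rigid prop} If $1\le m\le n$, then $\N_0^n$ contains a rigid set of order at most $m$ with at least $cn\log(1+m)$ elements.
\end{prop}
\begin{proof} The $n$ unit vectors form a rigid set of order $1$. This proves the assertion when $m$ is bounded by an absolute constant. For larger $m$, put $b=\lfloor m/2\rfloor\ge b_0$. Since $2b\le n$, there are $\lfloor n/(2b)\rfloor\ge n/(4b)$ disjoint groups of $2b$ coordinates. Place a copy of the set from Lemma \ref{block lem} in each group, and let $E$ be the union of these copies. Then $|E|\ge\ell n/(4b)\ge cn\log(1+m)$.

Suppose that $\sum\varepsilon_\alpha\in\{0,1\}$ and $\sum\varepsilon_\alpha\alpha\in\N_0^n$. Adding up the coordinates in one group shows that the sum of $\varepsilon$ over the corresponding copy is nonnegative. So these sums all lie in $\{0,1\}$, and at most one of them equals $1$. By rigidity, $\varepsilon$ has at most one nonzero entry on each copy. It therefore vanishes on every copy over which its sum is $0$. Hence $|\varepsilon|\le1$.
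\end{proof}

\subsection{Transference to multilinear forms}
Let $E\subset\N_0^{n'}$ be rigid of order $b$, and suppose that $kn'\le n$ and $kb\le m$. Writing $k$ multi-indices one after another and adding $n-kn'$ zeros, we regard $E^k$ as a subset of $\Lambda(m,n)$. For $P\in\PP(m,n)$, define
$$Q_P(\zeta^1,\dots,\zeta^k)=\sum_{\alpha^1,\dots,\alpha^k\in E}\widehat P(\alpha^1,\dots,\alpha^k)\,\zeta^1_{\alpha^1}\cdots\zeta^k_{\alpha^k},\qquad\zeta^1,\dots,\zeta^k\in\T^E.$$
This is a polynomial of degree at most $k$ in $k|E|$ variables.

\begin{prop}\label{transfer prop} We have $\|Q_P\|_\infty\le2^k\|P\|_\infty$.
\end{prop}
\begin{proof} For $\zeta\in\T^E$, consider the nonnegative Riesz product
$$R_\zeta(z)=\prod_{\alpha\in E}\big(1+\operatorname{Re}(\zeta_\alpha z^{-\alpha})\big)=\sum_{\varepsilon\in\{-1,0,1\}^E}2^{-|\varepsilon|}\zeta^\varepsilon z^{-\sum\varepsilon_\alpha\alpha},\qquad z\in\T^{n'}.$$
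If $\sum\varepsilon_\alpha\alpha=\beta\in\N_0^{n'}$, then $|\beta|=b\sum\varepsilon_\alpha$. By rigidity, $\beta=0$ forces $\varepsilon=0$, and $|\beta|=b$ forces $\varepsilon$ to be a unit vector. Consequently $\int R_\zeta=1$ and, for $\beta\in\N_0^{n'}$ with $|\beta|=b$,
\begin{equation}\label{riesz eq}
\int_{\T^{n'}}z^\beta R_\zeta(z)\,dz=\begin{cases}\frac12\zeta_\beta,&\beta\in E,\\ 0,&\beta\notin E.\end{cases}
\end{equation}

For $z^1,\dots,z^k\in\T^{n'}$, put
$$P_0(z^1,\dots,z^k)=\int_{\T^k}P(\lambda_1z^1,\dots,\lambda_kz^k,0)\,(\lambda_1\cdots\lambda_k)^{-b}\,d\lambda.$$
This is the part of $P$ which has degree exactly $b$ in each of the $k$ groups of variables and does not involve the remaining ones. Clearly $\|P_0\|_\infty\le\|P\|_\infty$. By \eqref{riesz eq},
$$2^{-k}Q_P(\zeta^1,\dots,\zeta^k)=\int P_0(z^1,\dots,z^k)\prod_{j=1}^kR_{\zeta^j}(z^j)\,dz^1\cdots dz^k.$$
The product is a probability density, and the assertion follows.
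\end{proof}

\section{Proof of the main results}\label{main section}

We begin with the density criterion, on which the other results depend.

\begin{proof}[Proof of Theorem \ref{criterion thm}] Let $A\ne\emptyset$. The restriction of $\xi$ to $\Lambda_A$ is a multiplier of $\PP(m,|A|)$ with norm at most $\|\xi\|_{M_p}$. Applying (DMP) to this restriction gives the lower estimate. The upper estimate follows from Proposition \ref{layer prop}, Lemma \ref{mixed lem} and the inequality $|\xi_0\widehat P(0)|\le B_r(\xi)\|P\|_\infty$.
\end{proof}

In the next proposition the criterion is used only in degree $k$. This is why its exponential constant does not affect the dependence on $m$.

\begin{prop}\label{realisation prop} Let $1\le k\le m\le n$. There is an integer $L\ge\max\{1,ck^{-2}D\}$ such that, for every $1\le p<2$ and every $x\in\C^{L^k}$, some $\xi\in\C^{\Lambda(m,n)}$ satisfies $\xi^*=x^*$ and
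$$\|\xi\|_{M_p}\lesssim_{k,p}\max\big\{\|x\|_\infty,\ L^{-\frac12}\|x\|_r\big\}.$$
\end{prop}
\begin{proof} Put $m'=\lfloor m/k\rfloor$ and $n'=\lfloor n/k\rfloor$, so that $1\le m'\le n'$. Let $E\subset\N_0^{n'}$ be a rigid set of order at most $m'$ given by Proposition \ref{rigid prop}, and let $L=|E|$. We have $n'\ge n/(2k)$ and $(1+m')^{2k}\ge1+2km'\ge1+m$. Hence $L\ge ck^{-2}D$.

By homogeneity, assume that $\|x\|_\infty\le1$ and $\|x\|_r\le L^{1/2}$. Index $x$ by $E^k$ and apply Lemma \ref{placement lem} with $y=|x|^r$ and $d=r/2$. We obtain a permutation $\eta$ of the family $x$ such that
$$\sum_{i\in A_1\times\dots\times A_k}|\eta_i|^r\le T\big(|A_1|+\dots+|A_k|\big)^{\frac r2},\qquad A_1,\dots,A_k\subset E.$$
Regard $\eta$ as a multiplier of $\PP(k,kL)$ supported on the monomials $\zeta^1_{\alpha^1}\cdots\zeta^k_{\alpha^k}$. The last inequality says that $B_r(\eta)\le T^{1/r}$.

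Let $\xi\in\C^{\Lambda(m,n)}$ be equal to $\eta$ on $E^k$ and to zero elsewhere. Then $\xi^*=x^*$. For $P\in\PP(m,n)$, Theorem \ref{criterion thm} and Proposition \ref{transfer prop} give
$$\|\xi\widehat P\|_p=\|\eta\widehat{Q_P}\|_p\le\big(1+ek2^{\frac{k-1}2}\big)T^{\frac1r}\,2^k\|P\|_\infty.$$
The constant depends only on $k$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distribution thm}] The lower estimate follows from \eqref{trivial eq} and (DMP). For the upper one, let $c$ and $L$ be as in Proposition \ref{realisation prop}, and put $c_k=(ck^{-2})^k$. Then $N\le L^k$. Extend $x$ by zeros, apply the proposition, and note that $L^{-1/2}\lesssim_kD^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp thm}] By \eqref{trivial eq} and (DMP),
$$\|\xi\|_s\le\|\xi\|_r^{\frac rs}\|\xi\|_\infty^{1-\frac rs}\le CD^{\frac r{2s}}\|\xi\|_{M_p}.$$
For the converse, let $k=\lceil r/2\rceil$. This integer depends only on $p$, and $k\le m$ by \eqref{range eq}. Take $L$ from Proposition \ref{realisation prop} and put $N=\lfloor L^{r/2}\rfloor\le L^k$. Apply the proposition to the vector with $N$ entries equal to $1$ and all others equal to $0$. We obtain a set $F\subset\Lambda(m,n)$ with
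\begin{equation}\label{set eq}
|F|=N\ge\tfrac12L^{\frac r2}\gtrsim_pD^{\frac r2},\qquad\|\chi_F\|_{M_p}\lesssim_p1.
\end{equation}
Since $\|\chi_F\|_s=N^{1/s}$ and $s\ge 2$, it follows that $K_{p,s}(m,n)\gtrsim_pD^{r/(2s)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conjecture cor}] The assumption on $p$ means that $2<r<2m$. The exponent in (C) is given by
$$\frac1s=\frac1{m-1}\Big(\frac mr-\frac12\Big),$$
and therefore $r<s<\infty$. Fix $m$ and $p$ and let $n\to\infty$. By Theorem \ref{sharp thm}, the best constant has order $n^{r/(2s)}$. The constant in (C) has order $n^{1/s}$, which is smaller because $r>2$.
\end{proof}

The following special case uses neither random permutations nor rigid sets.

\begin{example} Let $m=2$ and $p=\frac65$, so that $r=3$ and the exponent in (C) is $s=6$. Take one variable for each point and each line of a projective plane of order $q$. Then $n=2(q^2+q+1)$. Let $\xi$ be the indicator of the monomials $z_uz_v$ in which the point $u$ lies on the line $v$. Two points lie on only one line, so the Cauchy--Schwarz inequality shows that $a$ points and $a$ lines have at most $a^{3/2}+a$ incidences. Thus $B_3(\xi)\le2^{1/3}$, and $\|\xi\|_{M_p}\le C$ by Theorem \ref{criterion thm}. On the other hand, $\|\xi\|_6\ge cn^{1/4}$, whereas (C) would give $\|\xi\|_6\le Cn^{1/6}$.
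\end{example}

\section{Exponential growth in the density criterion is necessary}\label{optimal section}

For $p=1$, the upper constant in Theorem \ref{criterion thm} cannot be subexponential in $m$. The example is an analytic version of the address function from the theory of Boolean functions.

\begin{prop} Let $k\ge1$, $m=2k+1$ and $n=k+2^k$. There is $\xi\in\C^{\Lambda(m,n)}$ such that $B_2(\xi)\le1$ and $\|\xi\|_{M_1}\ge(\frac32)^{k/2}$.
\end{prop}
\begin{proof} Denote the variables by $u_1,\dots,u_k$ and $z_\varepsilon$, $\varepsilon\in\{-1,1\}^k$. Put
$$\psi_\varepsilon(u)=\prod_{i=1}^k\frac{(1+\varepsilon_iu_i)^2}4,\qquad P=\sum_\varepsilon z_\varepsilon\psi_\varepsilon(u).$$
Since $|1+u_i|^2+|1-u_i|^2=4$ on $\T$, we have $\sum_\varepsilon|\psi_\varepsilon|=1$, and so $\|P\|_\infty\le1$. Also $\|\psi_\varepsilon\|_2^2=(\frac38)^k$.

Let $\xi=(\frac38)^{-k/2}|\widehat P|$. Every monomial in the support of $\xi$ contains exactly one variable $z_\varepsilon$, and the sum of $\xi_\alpha^2$ over the monomials containing a given $z_\varepsilon$ equals $1$. Hence $\sum_{\alpha\in\Lambda_A}\xi_\alpha^2\le|A|$ for every $A$, that is, $B_2(\xi)\le1$. Finally,
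$$\|\xi\|_{M_1}\ge\|\xi\widehat P\|_1=2^k\Big(\frac38\Big)^{\frac k2}=\Big(\frac32\Big)^{\frac k2}.\qedhere$$
\end{proof}

\section{Multiplier inequalities in symmetric sequence spaces}\label{application section}

\subsection{Estimates in general symmetric spaces}
A Banach sequence space $X$ is called symmetric if $x^*\le y^*$ and $y\in X$ imply that $x\in X$ and $\|x\|_X\le\|y\|_X$. For fixed degree, the best multiplier inequality in such a space is found by solving an extremal problem in which polynomials no longer appear.

\begin{thm}\label{symmetric thm} Let $X\neq\{0\}$ be a symmetric Banach sequence space, let $1\le p<2$ and let $1\le m\le n$. Then
$$\sup_{\|\xi\|_{M_p}\le1}\|\xi^*\|_X\approx_{m,p}\sup\big\{\|x\|_X:\ x\in\C^{n^m},\ \|x\|_\infty\le1,\ \|x\|_r\le n^{\frac12}\big\}.$$
\end{thm}
\begin{proof} Denote the right hand side by $H$, and let $\|\xi\|_{M_p}\le1$. Since $|\Lambda(m,n)|\le(n+1)^m\le2^mn^m$, the sequence $\xi^*$ splits into at most $2^m$ pieces of length at most $n^m$. By \eqref{trivial eq} and (DMP), each piece has norm $\lesssim_mH$ in $X$. This proves one inequality.

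For the other, apply Proposition \ref{realisation prop} with $k=m$, so that $L\gtrsim_mn$. A vector $x$ which is admissible in the definition of $H$ splits into $\lesssim_m1$ pieces of length at most $L^m$. Each piece has the same decreasing rearrangement as a multiplier of norm $\lesssim_{m,p}1$. The triangle inequality in $X$ completes the proof.
\end{proof}

\subsection{Example: the spaces $\ell_s$ and sets of Sidon type}
Theorem \ref{symmetric thm} gives the power of $n$ for all exponents, including those not covered by Theorem \ref{sharp thm}. We keep the notation $K_{p,s}(m,n)$ for the best constant.

\begin{cor} Let $1\le p<2$, $1\le s\le\infty$, $m\le n$ and $\rho=\min\{r/2,m\}$. Then
$$K_{p,s}(m,n)\approx_{m,p}\begin{cases}n^{\rho/s},&s\ge r,\\ n^{m/s-(m-\rho)/r},&s\le r.\end{cases}$$
\end{cor}
\begin{proof} Every vector admissible in Theorem \ref{symmetric thm} satisfies $\|x\|_\infty\le1$ and $\|x\|_r^r\le n^\rho$. H\"older's inequality gives both upper bounds. If $s\ge r$, the lower bound is given by the indicator of $\lfloor n^\rho\rfloor$ coordinates. If $s\le r$, it is given by the vector with all $n^m$ entries equal to $n^{-(m-\rho)/r}$.
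\end{proof}

We end with the size of the largest set of monomials on which the coefficients of all bounded polynomials are $p$-summable.

\begin{cor} For every $1\le p<2$ there is a constant $C_p$ with the following property. Let $m\le n$ and $p\le\frac{2m}{m+1}$. The largest cardinality of a set $F\subset\Lambda(m,n)$ such that
$$\Big(\sum_{\alpha\in F}|\widehat P(\alpha)|^p\Big)^{\frac1p}\le C_p\|P\|_\infty,\qquad P\in\PP(m,n),$$
is equivalent to $\big(n\log(1+m)\big)^{\frac p{2-p}}$, with constants depending only on $p$.
\end{cor}
\begin{proof} We have $\frac r2=\frac p{2-p}$. The upper bound is (DMP) for $\xi=\chi_F$, and the lower bound is \eqref{set eq}.
\end{proof}

\end{document}
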